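\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCI}{\hat{\mathbb{C}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ubd}{\overline{\dim}_{B}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The closure of the disconnectedness locus of postcritically bounded polynomial semigroups: rigidity and dimension without hyperbolicity}
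\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all limits of $2$-generator postcritically bounded polynomial semigroups with disconnected Julia sets. With no hyperbolicity assumption, we prove that either the Julia sets of the two generators are disjoint and the open set condition holds, or they are the same round circle and the open set condition fails. Both the disjointness and the roundness are new even for hyperbolic semigroups. In the first case we give formulas for the Hausdorff and upper box dimensions and the optimal lower bound in terms of the degrees. We also prove that the Julia set of the semigroup is porous, has upper box dimension less than two, or has zero area, exactly when the Julia set of the inner generator has the same property. An example shows that Bowen's formula can fail. For any number of generators, the probability of tending to $\infty$ is continuous at all such limits except the round ones.
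\end{abstract}

\section{Introduction}

A polynomial semigroup is a semigroup of non-constant polynomials under composition. Their dynamics was introduced by Hinkkanen and Martin \cite{HM} and by Gong and Ren \cite{GR}, and it underlies the theory of random polynomial iteration (\cite{FS,S3}). Unlike a single polynomial, a semigroup can have a bounded planar postcritical set and a disconnected Julia set (\cite{S2}). Sumi \cite{S4} studied the {\bf hyperbolic} parameters in the closure of the locus where this happens. The subject of this paper is the {\bf whole closure}.

Let $\cP$ be the space of polynomials of degree at least two, with the topology of uniform convergence on $\CCI$. The degree is locally constant on $\cP$. For $f\in\cP$ we write $J(f)$, $K(f)$ and $\CV^*(f)$ for the Julia set, the filled Julia set and the set of finite critical values. For $(h_1,\dots,h_m)\in\cP^m$ we put $d_j=\deg h_j$ and let $G=\langle h_1,\dots,h_m\rangle$ be the generated semigroup. The Fatou set $F(G)$ is the largest open set on which $G$ is normal, and $J(G)=\CCI\setminus F(G)$ is the Julia set. The planar postcritical set $P^*(G)$ is the closure in $\CC$ of $\bigcup_{g\in G}\CV^*(g)$, and $G$ is hyperbolic if $P^*(G)\subset F(G)$. The generators satisfy the {\bf open set condition} with a non-empty open set $U$ if the sets $h_j^{-1}(U)$ are pairwise disjoint subsets of $U$.

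\begin{df}
The first five of the following subsets of $\cP^2$ are those of \cite{S4}.
\begin{itemize}
\item $\cB$, $\cD$ and $\cH$ consist of the pairs for which, respectively, $P^*(G)$ is bounded, $J(G)$ is disconnected, and $G$ is hyperbolic.
\item $\cI$ consists of the pairs with $J(h_1)\cap J(h_2)\ne\emptyset$, and $\cQ$ of those for which $J(h_1)=J(h_2)$ is a quasicircle.
\item $\cE:=\overline{\cD\cap\cB}$.
\item $\cR$ consists of the pairs which one affine map conjugates to $(a_1z^{d_1},a_2z^{d_2})$, where $|a_1|=|a_2|=1$ and $(d_1,d_2)\neq(2,2)$.
\end{itemize}
\end{df}

Since $\cB$ is closed and $\cB\cap\cH$ is open, we have $\cE\cap\cH=\overline{\cD}\cap\cB\cap\cH$. The main theorem of \cite{S4} (Theorem 1.5 there) shows that on $(\cE\cap\cH)\setminus\cQ$ the open set condition and Bowen's formula hold, and $J(G)$ is porous and has dimension less than two. It leaves undecided which quasicircles occur in $\cE\cap\cQ$, and whether $J(h_1)$ and $J(h_2)$ can meet without being equal. For the latter reason, $\cI$ is excluded in \cite[Theorems 1.15, 1.19]{S4}. Our first result removes hyperbolicity and settles both points.

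\begin{thm}\label{t:dich}
We have $\cE\cap\cI=\cE\cap\cQ=\cR$. Moreover, the following statements hold.
\begin{enumerate}
\item Let $(h_1,h_2)\in\cE\setminus\cR$. After exchanging $h_1$ and $h_2$ if necessary, $K(h_1)\subset\inte K(h_2)$, and the open set condition holds with $U=(\inte K(h_2))\setminus K(h_1)$. The map $h_2$ is hyperbolic and $J(h_2)$ is a quasicircle.
\item No element of $\cR$ satisfies the open set condition.
\end{enumerate}
\end{thm}

The results on dimension require some more notation.

\begin{df}
A {\bf word} is a finite, possibly empty, formal composition of generators. We use the same letter for the polynomial which it defines. For $z\in\CC$ and $t\geq0$, put
$$S_w(z,t)=\sum_{w(y)=z}|w'(y)|^{-t},\qquad Z(z)=\inf\Big\{t\ge0 \Bigm| \sum_{w}S_w(z,t)<\infty\Big\},$$
where $w$ runs over all words. (Spherical derivatives, as in \cite{S4}, give the same exponent.) We define $Z_1(z)$ in the same way using only the words $h_1^n$. We denote by $s=s(d_1,d_2)$ the solution of
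$$d_1^{-s}+d_2^{-s}=1 .$$
A compact set $A\subset\CC$ is {\bf porous} if, for some $c>0$, every disc of radius $r\le1$ contains a disc of radius $cr$ disjoint from $A$.
\end{df}

\begin{thm}\label{t:dim}
Let $(h_1,h_2)\in\cE\setminus\cR$ be ordered as in Theorem~\ref{t:dich}. Then $Z$ and $Z_1$ take constant values $\delta$ and $\delta_1$ on $\CC\setminus K(h_1)$, and the following statements hold.
\begin{enumerate}
\item We have $\delta\le2$, and $\delta<2$ if and only if $\delta_1<2$.
\item We have $\delta\geq1+s$. Equality holds if and only if one affine map conjugates $(h_1,h_2)$ to a pair $(a_1z^{d_1},a_2z^{d_2})$.
\item We have
$$\dim_HJ(G)=\max\{\delta,\ \dim_HJ(h_1)\},\qquad \ubd J(G)=\max\{\delta,\ \ubd\, h_2^{-1}(J(h_1))\}.$$
Moreover, $\area J(G)=0$ if and only if $\area J(h_1)=0$.
\item $\ubd J(G)<2$ if and only if $\ubd J(h_1)<2$.
\item $J(G)$ is porous if and only if $J(h_1)$ is porous.
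\end{enumerate}
\end{thm}

Every polynomial whose filled Julia set is connected and has interior occurs as $h_1$ (see \cite{S2,JS}). Thus $h_1$ may have indifferent cycles or recurrent critical points.

Statements 2 and 3 give $\dim_HJ(G)\ge1+s$, and this bound is attained for every $(d_1,d_2)\neq(2,2)$. The number $1+s$ is the maximum of $1-\sum p_j\log p_j/\sum p_j\log d_j$ over probability vectors $(p_1,p_2)$. For hyperbolic separated systems this expression appears in \cite{S3} as the dimension of a measure. The lower bound in \cite{S4}, which comes from \cite{SU3}, is its value at $p_j=d_j/(d_1+d_2)$, and is strictly smaller than $1+s$ when $d_1\neq d_2$.

For hyperbolic parameters, the exceptional set disappears from statement 5 of \cite[Theorem 1.5]{S4}.

\begin{cor}\label{c:nbhd}
Every element of $\overline{\cD}\cap\cB\cap\cH$ has a neighborhood in $\cP^2$ on which $\ubd J(G)\le2-\epsilon$ for some $\epsilon>0$.
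\end{cor}

The next result shows that $\cE$ cannot be enlarged to $\overline{\cD}\cap\cB$ in Theorem~\ref{t:dich}, and that Bowen's formula $\dim_HJ(G)=\delta$ does not hold throughout $\cE\setminus\cR$.

\begin{thm}\label{t:ex}
The following statements hold.
\begin{enumerate}
\item The pair $(z^2,z^2(z+3)/4)$ belongs to $\overline{\cD}\cap\cB$. Its two Julia sets meet and are distinct, and it does not satisfy the open set condition.
\item There is a pair in $\cD\cap\cB$ with $(d_1,d_2)=(3,2)$ for which $\delta<2$ and $\area J(G)>0$.
\end{enumerate}
\end{thm}

The dichotomy extends to any number of generators and has a consequence for random dynamics.

\begin{df}
Let $\cE_m$ be the closure in $\cP^m$ of the set of tuples for which $P^*(G)$ is bounded and $J(G)$ is disconnected. The kernel Julia set is $J_{\ker}(G)=\bigcap_{g\in G}g^{-1}(J(G))$. Suppose that the generators are chosen independently at each step with fixed positive probabilities. We denote by $T(z)$ the probability that the orbit of $z$ tends to $\infty$.
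\end{df}

\begin{thm}\label{t:m}
Let $m\geq2$ and $(h_1,\dots,h_m)\in\cE_m$. Then exactly one of the following holds.
\begin{enumerate}
\item All the sets $J(h_j)$ are the same round circle, and $T$ is discontinuous.
\item $K(h_i)\subset\inte K(h_j)$ for some $i,j$, the set $J_{\ker}(G)$ is empty, and $T$ is continuous on $\CCI$.
\end{enumerate}
\end{thm}

\begin{rem}
The closest earlier result without hyperbolicity is due to Jaerisch and Sumi \cite{JS}. They obtain the formula for $\dim_HJ(G)$, with a Poincar\'e exponent minimized over base points, for pairs in $\cB$ under three assumptions: $K(h_1)\subset\inte K(h_2)$, the open set condition with the above $U$, and $\CV^*(h_2)\subset\inte K(h_1)$. Theorem~\ref{t:dich} proves the first two on all of $\cE\setminus\cR$. We use their method of inducing, with the maps $h_1^k\circ h_2$ in place of $h_2\circ h_1^k$, which makes the third unnecessary. For semi-hyperbolic semigroups, see \cite{SU2,ASU} and \cite[Theorem 2.26]{S4}.

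The inclusions (\ref{e:nest}) below, and their study by Green's functions, come from \cite{S4}. Two further arguments give the dichotomy. Expansion in the hyperbolic metric of $\CC\setminus K(h_1)$ prevents distinct Julia sets from touching. When two Julia sets merge in a limit, we differentiate a relation in the limit semigroup and obtain a rational vector field along which Green's function is monotone. This forces all repelling multipliers to be real, so that a theorem of Eremenko and van Strien \cite{EvS} applies.

The comparison of Poincar\'e series with box dimension follows an idea of Bishop \cite{Bi}. Statement 2 in Theorem~\ref{t:ex} rests on the Feigenbaum maps of Avila and Lyubich \cite{AL1,AL2}, and perturbation from the exponent $2$ is also used in \cite{AL1}. We do not address the one-variable problem of deciding when $\delta_1$, $\dim_HJ(h_1)$ and $\ubd J(h_1)$ agree.
\end{rem}

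Section~\ref{s:proofs} contains the proofs: first the dichotomy, then the results on dimension, and finally the examples.

\section{Proofs of the main results}\label{s:proofs}

We use the following basic facts (see \cite{HM,S4}). We have $J(G)=\overline{\bigcup_{g\in G}J(g)}=\bigcup_jh_j^{-1}(J(G))$. Every closed backward invariant set with at least three points contains $J(G)$. Let $F_\infty(G)$ be the component of $F(G)$ containing $\infty$, and let $\hat K(G)$ be the set of points with bounded $G$-orbit. For any $f\in G$ we have $\hat K(G)=\bigcap_ww^{-1}(K(f))$, the intersection being over all words. If $P^*(G)$ is bounded, it lies in $\hat K(G)$. The preimage under $f\in\cP$ of a full continuum containing $\CV^*(f)$ is a full continuum.

Let $\Gamma_f$ be Green's function of $\CCI\setminus K(f)$ with pole at $\infty$, extended by $0$. It is continuous in $(f,z)\in\cP\times\CC$. For a non-constant polynomial $p$, Green's function for $p^{-1}(K(f))$ is $\Gamma_f\circ p/\deg p$. Hence the maximum principle gives
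\begin{equation}\label{e:green}
p^{-1}(K(f))\subset q^{-1}(K(g))\iff \frac{\Gamma_f\circ p}{\deg p}\ge\frac{\Gamma_g\circ q}{\deg q}\ \text{ on }\CC .
\end{equation}
In particular, such an inclusion is preserved under limits of $p,q,f,g$ with fixed degrees.

We write $B(x,r)$ for a Euclidean disc. The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means comparability up to such constants.

\subsection{Proofs of Theorems~\ref{t:dich} and \ref{t:m}}

\begin{df}
A pair $(f,g)\in\cP^2$ is {\bf nested} if $\CV^*(f)\cup\CV^*(g)\subset K(f)$ and
\begin{equation}\label{e:nest}
K(f)\subset f^{-1}(K(g))\subset g^{-1}(K(f))\subset K(g).
\end{equation}
It is {\bf strictly nested} if in addition $K(f)\ne K(g)$. For such pairs we write $d_1=\deg f$ and $d_2=\deg g$.
\end{df}

For a nested pair, every word $w$ satisfies $w(K(f))\subset K(f)$ and $w^{-1}(K(g))\subset K(g)$. Thus, for $G=\langle f,g\rangle$,
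\begin{equation}\label{e:JG}
P^*(G)\subset K(f),\qquad J(G)\subset K(g)\setminus\inte K(f).
\end{equation}
The four sets in (\ref{e:nest}) are full continua. Since $J(G)=f^{-1}(J(G))\cup g^{-1}(J(G))$, (\ref{e:JG}) also shows that for a nested pair
\begin{equation}\label{e:disc}
f^{-1}(K(g))\subset\inte g^{-1}(K(f))\ \Longrightarrow\ (f,g)\in\cD\cap\cB .
\end{equation}

The following lemma extends the inclusions in \cite[Proposition 2.7]{S4} to $m$ generators.

\begin{lem}\label{l:gap}
Let $G=\langle h_1,\dots,h_m\rangle$ have bounded $P^*(G)$ and disconnected $J(G)$. Then $\{1,\dots,m\}$ has a partition into non-empty sets $I$ and $O$ such that, for all $i\in I$ and $j\in O$, the pair $(h_i,h_j)$ is strictly nested and
\begin{equation}\label{e:hat}
h_i^{-1}(K(h_j))\subset h_j^{-1}(\hat K(G)).
\end{equation}
\end{lem}
\begin{proof}
By \cite{S2} (see \cite[Remark 2.4]{S4}), every component of $F(G)$ is simply or doubly connected, doubly connected components exist, and they do not contain $\infty$. Let $A$ be a doubly connected component. The sets $J(w)$, $w\in G$, are connected and have dense union in $J(G)$, so each component of $\CCI\setminus A$ contains one of them. The bounded one therefore contains some $K(w)$, and hence $\hat K(G)\supset P^*(G)$.

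Let $M\geq1$ bound the moduli of the leading coefficients of the generators. By induction, that of $w$ is at most $M^{\deg w-1}$, so $K(w)$ has capacity at least $1/M$. All the annuli $A$ lie in one bounded set, so their moduli are bounded above. Fix $A$ whose modulus exceeds half the supremum.

Suppose that $h_j(A)$ lies in a doubly connected component $A_1$. Then $h_j^{-1}(A_1)$ is an annulus surrounding $\hat K(G)$, and it contains $A$ essentially. Thus $\operatorname{mod}A_1\ge d_j\operatorname{mod}A$, contrary to the choice of $A$. So $h_j(A)$ lies either in $F_\infty(G)$ or in a bounded simply connected component. Let $I$ and $O$ be the corresponding sets of indices. Take a Jordan curve in $A$ separating the two components of $\CCI\setminus A$, and let $\Delta$ be its interior.

If $i\in I$ and $w\in G$, the connected set $h_i^{-1}(K(w))$ contains $\hat K(G)$ and misses $\partial\Delta$. So it lies in $\Delta$. If $j\in O$, the maximum principle shows that $h_j(\Delta)$ lies in one component of $F(G)$. This component meets $\hat K(G)$, so by normality it lies in $\hat K(G)$. Thus $\Delta\subset h_j^{-1}(\hat K(G))$.

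If $O$ were empty, we would get $J(G)\subset\overline\Delta$. If $I$ were empty, we would get $\Delta\subset\inte\hat K(G)\subset F(G)$. Both are false. Finally, for $i\in I$ and $j\in O$,
$$K(h_i)\cup h_i^{-1}(K(h_j))\subset\Delta\subset h_j^{-1}(\hat K(G))\subset h_j^{-1}(K(h_i))\cap K(h_j).$$
This gives (\ref{e:hat}), $K(h_i)\subsetneq K(h_j)$, and (\ref{e:nest}).
\end{proof}

The next two propositions are the core of the paper.

\begin{prop}\label{p:touch}
Let $(f,g)$ be strictly nested. Then
$$K(f)\subset\inte K(g),\qquad g(K(f))\subset\inte K(f),$$
and the open set condition holds with $U=(\inte K(g))\setminus K(f)$. Moreover, $g$ is hyperbolic, it has an attracting fixed point in $\CC$, and $J(g)$ is a quasicircle.
\end{prop}
\begin{proof}
Consider the domains $X=\CC\setminus K(f)$ and $Y=g^{-1}(X)\subset X$, with hyperbolic metrics $\rho_X$ and $\rho_Y$. The maps $f:X\to X$ and $g:Y\to X$ are unbranched coverings, hence local isometries. Let
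$$N=\{0<\Gamma_g\le1\}\subset Y,\qquad M=\sup_N\Gamma_f .$$

\noindent{\bf Claim.} There is $\lambda>1$ with $\rho_Y\ge\lambda\rho_X$ on $N$.

Choose $a\in K(g)\setminus K(f)$. By (\ref{e:nest}), for all $k\geq1$,
$$f^{-k}(a)\subset X\cap f^{-1}(K(g))\subset X\setminus Y .$$
Every point of the compact set $\{M\le\Gamma_f\le d_1M\}$ can be joined to $a$ by a path of $\rho_X$-length at most some constant $L$. Given $z\in N$, some $f^k(z)$ with $k\geq1$ belongs to this compact set. Lifting the path by $f^k$, we see that $z$ is within $\rho_X$-distance $L$ of $X\setminus Y$. Now lift to the unit disc, with $z$ corresponding to $0$. The preimage of $Y$ omits a point at hyperbolic distance at most $L$ from $0$. Comparison with the disc punctured at this point proves the claim.

So $g$ expands $\rho_X$ by a factor of at least $\lambda$ at each point of $N$. Since $K(g)$ is connected, the external rays of $g$ foliate $N$. Their segments between the levels $\Gamma_g=1/d_2$ and $\Gamma_g=1$ have $\rho_X$-length at most some constant $\ell$. A ray segment between the levels $d_2^{-n-1}$ and $d_2^{-n}$ is mapped onto one of these by $g^n$, and its intermediate images stay in $N$. Its length is therefore at most $\ell\lambda^{-n}$.

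Summing over $n$, we find that $N$ lies within bounded $\rho_X$-distance of the compact set $\{\Gamma_g=1\}$. As $\rho_X$ is complete, $N$ is relatively compact in $X$. Hence $J(g)\subset\overline N\subset X$, that is, $K(f)\subset\inte K(g)$.

It follows that $K(f)\subset\inte f^{-1}(K(g))\subset\inte g^{-1}(K(f))$, so $g(K(f))\subset\inte K(f)$. The set $U$ is non-empty, and by (\ref{e:nest}) the sets
$$f^{-1}(U)=(\inte f^{-1}(K(g)))\setminus K(f),\qquad g^{-1}(U)=(\inte K(g))\setminus g^{-1}(K(f))$$
are disjoint subsets of $U$.

Finally, the continuum $g^{-1}(K(f))\subset\inte K(g)$ is forward invariant under $g$ and contains all finite critical points of $g$. The Fatou component containing it is invariant, and is neither a Siegel disc nor a parabolic basin. Thus all finite critical points lie in the immediate basin of one attracting fixed point. Such a polynomial is hyperbolic and its Julia set is a quasicircle (\cite[Chapter VI]{CG}).
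\end{proof}

\begin{prop}\label{p:round}
Let $(f_n,g_n)$ be strictly nested pairs converging to $(f,g)\in\cP^2$. If $K(f)=K(g)$, then this set is a round disc.
\end{prop}
\begin{proof}
Put $K=K(f)=K(g)$ and $\Gamma=\Gamma_f=\Gamma_g$. The set $K$ is connected, since $\Gamma$ vanishes on $\CV^*(f)$ by continuity. Suppose that $K$ is not a round disc.

\noindent{\bf Claim 1.} There are words $u=u^*\circ f$ and $v=v^*\circ g$ which define the same polynomial.

We use the finiteness of the symmetries of $K$ (compare \cite{Be}). After a translation, a Riemann map $\psi:\{|\zeta|>1\}\to\CC\setminus K$ has an expansion
$$\psi(\zeta)=b\zeta+b_l\zeta^{-l}+O(\zeta^{-l-1}),\qquad l\ge1,\quad b_l\neq0 .$$
Let $\phi=\psi^{-1}$. A word $w$ of degree $D$ satisfies $w^{-1}(K)=K$, so $w=\psi(a_w\phi^D)$ with $|a_w|=1$. Therefore
$$w/a_w=b\phi^D+b_la_w^{-l-1}\phi^{-lD}+O(\phi^{-(l+1)D})\quad\text{at }\infty .$$
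For two words of degree $D$, the difference of the left-hand sides is a polynomial which tends to $0$ at $\infty$, so it vanishes. Thus $a_w^{l+1}$ depends only on $D$, and the words of a given degree define at most $l+1$ polynomials.

Take $k$ with $\binom{2k}{k}>l+1$. Two distinct words with $k$ letters $f$ and $k$ letters $g$ then define the same polynomial. Cancelling their common right factors, which are surjective maps, gives Claim 1.

\noindent{\bf Claim 2.} There is a rational function $\Phi\not\equiv0$, without poles in $\CC\setminus K$, such that $\re(\Phi\,\partial\Gamma)\ge0$ on $\CC\setminus K$. Here $\partial=\partial/\partial z$.

Let $u_n,v_n$ be the words of Claim 1 evaluated at $(f_n,g_n)$, and let $D$ be their common degree. By (\ref{e:green}), (\ref{e:nest}) and the invariance properties stated after (\ref{e:nest}),
\begin{equation}\label{e:uv}
\Gamma_{f_n}\circ v_n\le\frac{D}{d_2}\Gamma_{f_n}\circ g_n\le\frac{D}{d_1}\Gamma_{g_n}\circ f_n\le\Gamma_{g_n}\circ u_n\le\Gamma_{f_n}\circ u_n .
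\end{equation}
Since $\Gamma_{f_n}\neq\Gamma_{g_n}$, this forces $u_n\ne v_n$. Let $\eta_n=\|u_n-v_n\|$, for a fixed norm on the polynomials of degree at most $D$. Along a subsequence, $(u_n-v_n)/\eta_n$ converges to a polynomial $q\not\equiv0$.

Let $z\notin K$. Both $u_n(z)$ and $v_n(z)$ tend to $u(z)\notin K$. Near this point, $\Gamma_{f_n}$ is harmonic for large $n$ and converges to $\Gamma$ together with its derivatives. Hence (\ref{e:uv}) gives
$$0\le\frac{\Gamma_{f_n}(u_n(z))-\Gamma_{f_n}(v_n(z))}{\eta_n}\longrightarrow2\re\big(q(z)\,\partial\Gamma(u(z))\big).$$
From $\Gamma\circ u=D\Gamma$ we get $\partial\Gamma(u(z))u'(z)=D\,\partial\Gamma(z)$, and this is non-zero because $\Gamma=\log|\phi|$. So $\Phi=q/u'$ satisfies Claim 2.

\noindent{\bf Claim 3.} Every repelling cycle of $g$ has a real multiplier.

Let $p$ be a repelling point of period $k$ and multiplier $\lambda$, and let $\kappa$ be a linearizing coordinate at $p$. The backward orbit of $p$ is infinite, so we can choose $x$ and $n$ with $g^n(x)=p$ and $\Phi(x)\ne0,\infty$. Let $e$ be the local degree of $g^n$ at $x$. Take a local coordinate $t$ at $x$ with $t^e=\kappa\circ g^n$, and a number $\mu$ with $\mu^e=\lambda$. Put
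$$\tilde\Gamma(t)=\Gamma(z(t))=d_2^{-n}\Gamma(\kappa^{-1}(t^e)),\qquad\tilde\Phi(t)=\Phi(z(t))/z'(t).$$
Then $\tilde\Phi(0)\neq0,\infty$ and $\tilde\Gamma(t/\mu)=d_2^{-k}\tilde\Gamma(t)$. Fix a small $t$ with $\tilde\Gamma(t)>0$. We have $\partial\tilde\Gamma(\mu^{-j}t)=\mu^jd_2^{-kj}\partial\tilde\Gamma(t)\neq0$, so Claim 2 yields
$$\re\big(\tilde\Phi(\mu^{-j}t)\,\partial\tilde\Gamma(t)\,(\mu/|\mu|)^j\big)\ge0\qquad(j\ge0).$$
The limit points of the sequence $(\mu/|\mu|)^j$ form the closed subgroup of the unit circle generated by $\mu/|\mu|$. This subgroup thus lies in the half-plane $\{\omega\mid\re(\tilde\Phi(0)\partial\tilde\Gamma(t)\omega)\ge0\}$, and so it is contained in $\{1,-1\}$. Hence $\mu$ and $\lambda$ are real, which proves Claim 3.

By \cite[Theorem 1]{EvS}, a rational map whose repelling multipliers are all real is a Latt\`es map or has its Julia set in a circle of $\CCI$. A polynomial is not a Latt\`es map. Since $J(g)$ is a continuum in $\CC$ and $K$ is not a round disc, $K=J(g)$ is a circular arc or a segment.

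By Proposition~\ref{p:touch}, each $g_n$ has an attracting fixed point in $\CC$. So $g$ has a fixed point $p\in K$ with $|g'(p)|\le1$. As $g$ maps the arc $K$ into itself, $g'(p)$ is real. Hence $p$ is attracting or parabolic, and $K$ has interior. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:m}]
Approximate $(h_1,\dots,h_m)$ by tuples as in Lemma~\ref{l:gap}, all with the same degrees and the same partition $I,O$. Let $i\in I$ and $j\in O$. By (\ref{e:green}) and the continuity of Green's functions, $(h_i,h_j)$ is nested. Inclusion (\ref{e:hat}) also passes to the limit, since it says that $h_i^{-1}(K(h_j))\subset(w\circ h_j)^{-1}(K(h_i))$ for every word $w$.

Suppose that $K(h_i)=K(h_j)$ for all $(i,j)\in I\times O$. Then all the filled Julia sets agree, and by Proposition~\ref{p:round} they are a round disc. The function $T$ is the indicator function of its complement.

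Otherwise some $(h_i,h_j)$ is strictly nested, and Proposition~\ref{p:touch} gives $K(h_i)\subset\inte K(h_j)$. Then $K(h_i)\subset\inte h_i^{-1}(K(h_j))$, so (\ref{e:hat}) gives $h_j(K(h_i))\subset\inte\hat K(G)\subset F(G)$. Every point outside $K(h_i)$ is sent into $F_\infty(G)$ by an iterate of $h_i$. Hence $J_{\ker}(G)=\emptyset$. By \cite[Theorem 3.22]{S3}, an empty kernel Julia set implies that $T$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
By \cite[Lemma 2.14]{S4}, $(d_1,d_2)\neq(2,2)$ on $\cE$. A polynomial whose Julia set is the unit circle has the form $az^d$ with $|a|=1$. The preceding proof therefore shows that each element of $\cE\setminus\cR$ is strictly nested in one of its two orders. Statement 1 follows from Proposition~\ref{p:touch}, and it gives $\cE\cap\cI\subset\cR\subset\cQ\subset\cI$.

Conversely, consider $(a_1z^{d_1},a_2z^{d_2})\in\cR$ with $|a_j|=1$. For $\epsilon>0$, let $f=a_1z^{d_1}$ and $g=e^{-(d_2-1)\epsilon}a_2z^{d_2}$. The four sets in (\ref{e:nest}) are discs about $0$, and the logarithms of their radii are
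$$0<\epsilon/d_1<(1-1/d_2)\epsilon<\epsilon .$$
By (\ref{e:disc}), $(f,g)\in\cD\cap\cB$. Letting $\epsilon\to0$, we get $\cR\subset\cE$.

Suppose that $(a_1z^{d_1},a_2z^{d_2})$ satisfies the open set condition with $U$. Take a disc $B\subset U\cap\{|\log|z||\le M\}$ for some $M$, and let $\alpha$ be its area in the metric $|dz|/|z|$. For a word $w$ of degree $D$, the set $w^{-1}(B)$ has area $\alpha/D$. It lies in $\{|\log|z||\le M/D\}$, which has area $4\pi M/D$. The $\binom{2k}k$ words containing each generator $k$ times have the same degree and give disjoint preimages. Hence $\binom{2k}k\alpha\le4\pi M$ for all $k$, which is impossible.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:dim} and Corollary~\ref{c:nbhd}}

We use the following form of Bowen's formula (\cite[Theorems 1.1, 1.2]{S1}).
\begin{itemize}
\item[(B)] Let $H$ be a hyperbolic semigroup generated by finitely many elements of $\cP$. Then its exponent $Z(z)$ does not depend on $z\in\CC\setminus P^*(H)$ and is at least $\ubd J(H)$. Under the open set condition it equals $\dim_HJ(H)$.
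\end{itemize}

In this subsection $(f,g)=(h_1,h_2)$ is strictly nested and $(d_1,d_2)\neq(2,2)$. Let $U,X,Y$ be as in Proposition~\ref{p:touch} and its proof, and put
$$J=J(G),\qquad E=g^{-1}(J(f))=\partial Y,\qquad\Lambda=K(g)\setminus\inte g^{-1}(K(f)),\qquad F_k=f^k\circ g\quad(k\ge0).$$
By Proposition~\ref{p:touch} and (\ref{e:JG}), $\Lambda$ is a compact subset of $X\cap\overline U$, and
$$E\subset U,\qquad g^{-1}(J)\subset\Lambda,\qquad F_k^{-1}(\Lambda)\subset\Lambda .$$
An {\bf induced word of length $n$} is a word $F_{k_n}\circ\dots\circ F_{k_1}$, where $n\geq0$. Every word is uniquely of the form $u\circ f^k$ with $u$ induced and $k\geq0$.

Fix $z_0\in\Lambda$ and let $R=\dist(\Lambda,K(f))$. We consider only $t\in[0,3]$. Write $S_w(t)=S_w(z_0,t)$, and let $\Sigma_n(t)$ be the sum of $S_u(t)$ over the induced words $u$ of length $n$.

On any disc in $X$, all inverse branches of all words are univalent. Since $X$ is connected, Koebe's theorem gives $S_w(z,t)\asymp S_w(t)$ uniformly in $w$, in $t$, and in $z$ in a compact subset of $X$. Thus $Z$ and $Z_1$ are constant on $X$. Since $u^{-1}(z_0)\subset\Lambda$ for induced $u$, there is also a constant $C_0\geq1$ such that
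\begin{equation}\label{e:mult}
C_0^{-1}S_u(t)S_w(t)\le S_{u\circ w}(t)\le C_0S_u(t)S_w(t)\qquad(u\text{ induced},\ w\text{ any word}).
\end{equation}
Consequently $C_0^{-1}\Sigma_n\Sigma_l\le\Sigma_{n+l}\le C_0\Sigma_n\Sigma_l$. Since $g'$ is bounded on $K(g)$, we have $\sum_kS_{f^k}(t)\le C\Sigma_1(t)$. It follows that
\begin{equation}\label{e:conv}
\sum_wS_w(t)<\infty\iff\sum_n\Sigma_n(t)<\infty\iff C_0\Sigma_n(t)<1\text{ for some }n\ge1 .
\end{equation}
These conditions hold for every $t>\delta$. By supermultiplicativity, they imply $\Sigma_n(t)\le C_0$ for all $n$.

\begin{lem}\label{l:two}
The open set $V=(\inte g^{-1}(K(f)))\setminus f^{-1}(K(g))$ is a non-empty subset of $U\setminus J$. Moreover, $\sum_wS_w(2)<\infty$.
\end{lem}
\begin{proof}
Let $\epsilon>0$ be the difference of the logarithms of the capacities of $K(g)$ and $K(f)$. Expanding Green's functions at $\infty$, as in \cite[Lemma 2.16]{S4}, we find that the corresponding difference for $g^{-1}(K(f))$ and $f^{-1}(K(g))$ is $(1-1/d_1-1/d_2)\epsilon>0$. Hence these two sets are distinct. The interior of $K(f)$ is non-empty and completely invariant under $f$, so it is dense in $K(f)$. Thus $g^{-1}(K(f))$ is the closure of its interior, and $V\neq\emptyset$. By (\ref{e:JG}), neither $f(V)$ nor $g(V)$ meets $J$, so $V\cap J=\emptyset$.

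We have $V\subset U\setminus(f^{-1}(U)\cup g^{-1}(U))$. By the open set condition, the sets $w^{-1}(V)$, for all words $w$, are pairwise disjoint subsets of $U$. So the area integral of $\sum_wS_w(z,2)$ over $V$ is at most $\area U$. The series thus converges at some point of $X$, and hence at $z_0$.
\end{proof}

We record an elementary estimate for measurable subsets $A$ of a fixed bounded set:
\begin{equation}\label{e:area}
\area g^{-1}(A)\le C(\area A)^{1/d_2}.
\end{equation}
Indeed, $\{|g'|<\eta\}$ has area at most $C\eta^{2/(d_2-1)}$, and the rest of $g^{-1}(A)$ has area at most $d_2\eta^{-2}\area A$. Optimizing in $\eta$ gives (\ref{e:area}).

Fix a disc $B_0\subset B(z_0,R/2)$ centered at $z_0$, so small that the sets $f^{-k}(B_0)$, $k\geq0$, are pairwise disjoint. Let $\mathcal W$ be the family of their components. By Koebe's theorem, the element of $\mathcal W$ containing $y\in f^{-k}(z_0)$ has diameter $\asymp|(f^k)'(y)|^{-1}$ and area $\asymp|(f^k)'(y)|^{-2}$. The analogous estimates hold for the family $\mathcal W^*$ of components of the sets $F_k^{-1}(B_0)$.

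\begin{lem}\label{l:s1}
We have $\delta\le2$, and $\delta<2$ if and only if $\delta_1<2$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:two}, $\delta_1\le\delta\le2$. Suppose $\delta_1<t_0<2$. Then $\sum_{Q\in\mathcal W}(\area Q)^{t_0/2}<\infty$. So the elements of $\mathcal W$ of area at most $x$ have total area at most $Cx^{1-t_0/2}$. For $Q\in\mathcal W^*$ we have $g(Q)\in\mathcal W$ and $\area g(Q)\le C\area Q$. By (\ref{e:area}), the elements of $\mathcal W^*$ of area at most $x$ have total area at most $Cx^\alpha$, where $\alpha=(1-t_0/2)/d_2$.

Summing over dyadic $x$, we get $\Sigma_1(t)\asymp\sum_{Q\in\mathcal W^*}(\area Q)^{t/2}<\infty$ for $t>2-2\alpha$. Hence every $\Sigma_n$ is finite and continuous near $t=2$. By Lemma~\ref{l:two} and (\ref{e:conv}), $C_0\Sigma_n(2)<1$ for some $n$. This inequality persists for some $t<2$, so $\delta<2$.
\end{proof}

\begin{lem}\label{l:s2}
We have $\delta\geq1+s$, with equality exactly in the case described in statement 2 of Theorem~\ref{t:dim}.
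\end{lem}
\begin{proof}
Let $w$ be a word of degree $D$, with leading coefficient $a$ and finite critical points $c_1,\dots,c_{D-1}$. Factoring $w-z_0$ and $w'$, we obtain
$$\prod_{w(y)=z_0}|w'(y)|=D^D|a|\prod_j|z_0-w(c_j)|\le(CD)^D ,$$
because $|a|\le C^D$ and $w(c_j)\in K(f)$. By the inequality of arithmetic and geometric means,
$$A_w:=(\deg w)^sS_w(1+s)\ge c>0 .$$
The sum of $(\deg w)^{-s}$ over the words of any given length equals $1$. So $\sum_wS_w(1+s)=\infty$, and $\delta\geq1+s$. For a pair of monomials we have $S_w(t)\asymp(\deg w)^{1-t}$, and hence $\delta=1+s$.

Conversely, suppose $\delta=1+s$. Since $\Sigma_n(t)\le C_0$ for $t>\delta$, Fatou's lemma gives $\Sigma_n(1+s)\le C_0$. Note that
$$\sum_{k\geq0}(\deg F_k)^{-s}=\frac{d_2^{-s}}{1-d_1^{-s}}=1 .$$
So $\Sigma_n(1+s)$ is the expectation of $A_w$ for a random induced word $w$ of length $n$, whose letters $F_k$ are independent and have probabilities $(\deg F_k)^{-s}$.

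Fix a non-empty induced word $u$. With probability tending to $1$ as $n\to\infty$, $w$ contains $u$ as a block. In that case $A_w\ge c^2C_0^{-2}A_u$ by (\ref{e:mult}). Therefore $A_u\le C_0^3/c^2$. Applying this to the iterates of $u$, we get $S_{u^n}(1+s)\le C(\deg u)^{-sn}$. H\"older's inequality then gives
$$S_{u^n}(t)\le C(\deg u)^{(1-t)n}\qquad(1<t<1+s).$$
The polynomial $u$ is hyperbolic, since $J(u)\subset\Lambda$ and its finite critical values have orbits in $K(f)$. By (B), $\dim_HJ(u)\le1$.

By Zdunik's theorem \cite{Z}, a polynomial with a connected Julia set of dimension one is affinely conjugate to a power map or, up to sign, to a Chebyshev polynomial. The latter is not hyperbolic. Taking $u=g$, we may therefore assume $g(z)=z^{d_2}$. Taking $u=f\circ g$, we get $f(z^{d_2})=b(z-p)^{d_1d_2}+p$ for some $b,p$. As $0$ is a critical point, $p=0$. Thus $f(z)=bz^{d_1}$.
\end{proof}

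The following lemma transfers questions about small scales of $J$ to the sets $J(f)$ and $E$.

\begin{lem}\label{l:scale}
There is a constant $C_1$ for which the following hold.
\begin{itemize}
\item[{\rm(a)}] If $f^k(z)\in\Lambda$, then $\dist(z,J(f))\asymp|(f^k)'(z)|^{-1}$. If $F_k(z)\in\Lambda$, then $\dist(z,E)\asymp|F_k'(z)|^{-1}$.
\item[{\rm(b)}] Each $z\in J\setminus J(f)$ satisfies $f^k(z)\in g^{-1}(J)$ for some $k\geq0$. Each $z\in J$ is mapped into $J(f)$ by some word, or into $\Lambda$ by infinitely many words.
\item[{\rm(c)}] Let $z\in J$ and $r>0$. Then either $\dist(z,J(f))\le C_1r$, or there is a word $w$ such that
$$w(z)\in\Lambda,\qquad\rho:=r|w'(z)|\le1,\qquad\dist(w(z),E)\le C_1\rho .$$
\end{itemize}
\end{lem}
\begin{proof}
The domain $X\cup\{\infty\}$ is simply connected and its complement is a non-degenerate continuum. By the Schwarz lemma and Koebe's one-quarter theorem, $\rho_X(z)\asymp1/\dist(z,\partial X)$ for bounded $z\in X$. The same holds for $Y$. Since $f^k:X\to X$ and $F_k:Y\to X$ are local isometries and $\rho_X\asymp1$ on $\Lambda$, we get (a).

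A point $z\in J\setminus J(f)$ lies in $X$, so its $f$-orbit leaves $J$. If $f^k(z)\in J$ and $f^{k+1}(z)\notin J$, then $f^k(z)\in g^{-1}(J)$. Put $w_0=f^k$ and $x_0=w_0(z)$. If $x_j\in g^{-1}(J)\setminus E$, the same argument applied to $g(x_j)$ gives $k_j$ with $x_{j+1}:=F_{k_j}(x_j)\in g^{-1}(J)$. We then put $w_{j+1}=F_{k_j}\circ w_j$. The construction stops only when $x_j\in E$. This proves (b).

For (c) we may assume $z\notin J(f)$. Let $\rho_j=r|w_j'(z)|$. If $\rho_0>1$, then (a) gives the first alternative. Otherwise let $j$ be the first index with $x_j\in E$ or $\rho_{j+1}>1$. It exists, since if the construction never stops, then $|w_j'(z)|^{-2}\le CS_{w_j}(2)\to0$ by Lemma~\ref{l:two}. We have $\rho_j\le1$. If $x_j\notin E$, then (a) gives $\dist(x_j,E)\le C\rho_j/\rho_{j+1}\le C\rho_j$. So $w=w_j$ is as required.
\end{proof}

\begin{lem}\label{l:s34}
Statements 3 and 4 of Theorem~\ref{t:dim} are true.
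\end{lem}
\begin{proof}
We first prove $\dim_HJ\ge\delta$. Let $0<t<t_1<\delta$. By (\ref{e:conv}), $\Sigma_n(t_1)\ge1/C_0$ for all $n$. Every derivative occurring in $\Sigma_n$ has modulus at least $\Sigma_n(2)^{-1/2}$, which tends to $\infty$. Hence $\Sigma_n(t)\to\infty$. Choose $n\geq1$ and a finite set $\mathcal F$ of induced words of length $n$ with $\sum_{u\in\mathcal F}S_u(t)>C_0$.

Let $H$ be the semigroup generated by $\mathcal F$. By (\ref{e:mult}), its exponent at $z_0$ is at least $t$. It is hyperbolic, because $J(H)\subset\Lambda$ and $P^*(H)\subset K(f)$. The sets $f^{-k}(g^{-1}(U))$, $k\geq0$, are disjoint subsets of $U$. So the maps $F_k$, and hence the elements of $\mathcal F$, satisfy the open set condition with $g^{-1}(U)$. Now (B) gives $\dim_HJ\ge\dim_HJ(H)\geq t$. Since $J(f)\cup E\subset J$, both lower bounds in statement 3 follow.

For the upper bounds, cover $\Lambda$ by finitely many discs $B_i=B(\xi_i,R/2)$, $i\geq1$, with $\xi_i\in\Lambda$. Let $\beta$ run over all inverse branches of all words on the discs $B(\xi_i,R)$, and put $\lambda_\beta=|\beta'(\xi_i)|$. Then $|\beta'|\asymp\lambda_\beta$ on $B_i$, and $\sum_\beta\lambda_\beta^t<\infty$ if $t>\delta$ or $t=2$.

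By Lemma~\ref{l:scale}(b), every point of $J\setminus\bigcup_ww^{-1}(J(f))$ lies in infinitely many of the sets $\beta(B_i)$. This part of $J$ therefore has zero $t$-dimensional Hausdorff measure for $t>\delta$ and for $t=2$. Polynomial preimages preserve Hausdorff dimension and the property of having zero area. This proves the assertions about $\dim_HJ$ and $\area J$.

Next let $t>\max\{\delta,\ubd E\}$ and $0<r<1$. Since $J(f)=g(E)$, the points in the first alternative of Lemma~\ref{l:scale}(c) are covered by $Cr^{-t}$ discs of radius $r$. A point in the second alternative has the form $\beta(x)$, where $x\in B_i$, $r/\lambda_\beta\le C$ and $\dist(x,E)\le Cr/\lambda_\beta$. For a given $\beta$, these points $x$ are covered by $C(\lambda_\beta/r)^t$ discs of radius $r/\lambda_\beta$. Their images are covered by as many discs of radius $Cr$. So $J$ is covered by $Cr^{-t}(1+\sum_\beta\lambda_\beta^t)$ discs of radius $Cr$, and $\ubd J\le t$. This completes statement 3.

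For statement 4, only one implication needs proof. Suppose $\ubd J(f)<t<2$. The $r$-neighborhood of $J(f)$ then has area at most $Cr^{2-t}$ for $r\le1$. The $r$-neighborhood of $E$ is mapped by $g$ into the $Cr$-neighborhood of $J(f)$, so (\ref{e:area}) gives $\ubd E<2$. By Lemma~\ref{l:scale}(a), the elements of $\mathcal W$ with diameter in $[r,2r]$ lie in the $Cr$-neighborhood of $J(f)$. They are disjoint and have area $\asymp r^2$, so there are at most $Cr^{-t}$ of them. Hence $\delta_1\le t$, and Lemma~\ref{l:s1} gives $\delta<2$. By statement 3, $\ubd J<2$.
\end{proof}

\begin{lem}\label{l:s5}
The set $J$ is porous if and only if $J(f)$ is porous.
\end{lem}
\begin{proof}
Since $J(f)\subset J$, it is enough to assume that $J(f)$ is porous and prove that $J$ is. Let $\Omega=U\setminus J$. This set is backward invariant. Indeed, let $f(y)\in\Omega$. The open set $f^{-1}(U)\subset U$ misses $g^{-1}(\overline U)\supset g^{-1}(J)$, so $y\in U\setminus(f^{-1}(J)\cup g^{-1}(J))=\Omega$. The case of $g$ is symmetric. By Lemma~\ref{l:two}, $\Omega\ne\emptyset$, so $J\subset\overline\Omega$. Thus $J$ is nowhere dense and $\Lambda\subset\overline U=\overline\Omega$.

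In the following claims, $A\geq1$ is arbitrary and $0<r\le1$. A {\em hole} in $B(x,r)$ means a subdisc of radius $cr$, where $c>0$ depends only on $A$, $f$ and $g$.

\noindent{\bf Claim 1.} If a word $w$ satisfies $w(x)\in\Lambda$ and $A^{-1}\le r|w'(x)|\le A$, then $B(x,r)$ has a hole contained in $\Omega$.

Let $\sigma=\min\{R/2,1/(4A)\}$. By compactness, each disc $B(y,\sigma)$ with $y\in\Lambda$ contains a disc of a fixed radius lying in $\Omega$. Apply this with $y=w(x)$, pull back by the inverse branch of $w$ sending $y$ to $x$, and use Koebe's theorem.

\noindent{\bf Claim 2.} If $\dist(x,J(f)\cup J(g))\le Ar$, then $B(x,r)$ has a hole missing $J$.

Suppose first that $\dist(x,J(f))\le Ar$. Take a hole $B(x_1,cr)$ missing $J(f)$. If $B(x_1,cr/2)$ misses $J$, we are done. Otherwise it contains a point $x_2\in J$, and $\dist(x_2,J(f))\asymp r$. By Lemma~\ref{l:scale}(a),(b), Claim 1 applies to $B(x_2,cr/2)$ with some $w=f^k$.

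Suppose next that $\dist(x,J(g))\le Ar$. By the same recentering we may assume $x\in J\subset K(g)$. Since $J$ is compact and nowhere dense, we may assume that $r$ is small. Choose $y\in J(g)$ with $|x-y|\le Ar$. Let $\sigma>0$ be a small constant. As $g$ is hyperbolic, there is a first $k$ with $Ar|(g^k)'(y)|\ge\sigma$, and then $Ar|(g^k)'(y)|\le C\sigma$. Inverse branches of iterates of $g$ are univalent on discs of a fixed radius centered on $J(g)$. So Koebe's theorem gives $|(g^k)'(x)|\asymp|(g^k)'(y)|$ and $\dist(g^k(x),J(g))\le C\sigma$. Since $g^{-1}(K(f))$ is a compact subset of $\inte K(g)$, we have $g^k(x)\in\Lambda$ when $\sigma$ is small enough. Claim 1 now applies.

\noindent{\bf Claim 3.} Let $p\in\{f,g\}$. If $\dist(x,p^{-1}(J(f)\cup J(g)))\le Ar$, then $B(x,r)$ has a hole missing $p^{-1}(J)$.

Choose $x_1\in B(x,r/2)$ at distance at least $cr$ from the critical points of $p$. Factoring $p'$, we see that $|p'|\le C|p'(x_1)|$ on $B(x,2Ar)$, and that $|p'/p'(x_1)-1|<1/2$ on a subdisc $B(x_1,c_1r)$. The image of this subdisc contains a disc about $p(x_1)$ of radius $\asymp r|p'(x_1)|$. Also, $\dist(p(x_1),J(f)\cup J(g))\le Cr|p'(x_1)|$. It remains to apply Claim 2 and pull back.

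\noindent{\bf Claim 4.} If $\dist(x,E)\le Ar$, then $B(x,r)$ has a hole missing $J$.

Claim 3 with $p=g$ gives a hole $B$ missing $g^{-1}(J)$. If $B$ misses $f^{-1}(K(g))$, it misses $J$. Otherwise, since $E$ is disjoint from $\inte f^{-1}(K(g))$, the disc $B$ is within distance $(A+1)r$ of $\partial f^{-1}(K(g))=f^{-1}(J(g))$. Claim 3 with $p=f$ then gives a hole in $B$ which also misses $f^{-1}(J)$.

Finally, it suffices to find a hole in $B(z,r)$ for $z\in J$ and $r\le1$. Apply Lemma~\ref{l:scale}(c). In the first alternative, use Claim 2. For the second, fix $\rho_*\in(0,R)$ so small that the $(C_1+1)\rho_*$-neighborhood of $E$ lies in $U$. If $\rho\geq\rho_*$, use Claim 1. If $\rho<\rho_*$, then $B(w(z),\rho/4)\subset U$, so by Claim 4 this disc has a hole contained in $\Omega$. By Koebe's theorem and the backward invariance of $\Omega$, its pullback contains a hole in $B(z,r)$ missing $J$.
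\end{proof}

Lemmas~\ref{l:s1}, \ref{l:s2}, \ref{l:s34} and \ref{l:s5} together prove Theorem~\ref{t:dim}.

\begin{proof}[Proof of Corollary~\ref{c:nbhd}]
The exponent in (B) is continuous on $\cH$ by \cite{SU1}. So it suffices to show that it is less than $2$ on $\cE\cap\cH$. Outside $\cR$ this follows from Theorem~\ref{t:dim}, since a hyperbolic polynomial has $\ubd J(h_1)<2$. For $(a_1z^{d_1},a_2z^{d_2})\in\cR$ with $|a_j|=1$, we have $S_w(1,t)=(\deg w)^{1-t}$, so the exponent is $1+s<2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}

\begin{lem}
Statement 1 of Theorem~\ref{t:ex} is true.
\end{lem}
\begin{proof}
Let $f(z)=z^2$ and $g_a(z)=z^2(z+a)/(1+a)$ for $a\ge3$. The finite critical values of $f$ and $g_3$ lie in $\{0,1\}$, and both maps fix these points. So $(f,g_3)\in\cB$. The multipliers at $1$ are $2$ and $9/4$, so $1\in J(f)\cap J(g_3)$. Since $g_3(-2)=1$, we have $-2\in J(g_3)\setminus J(f)$.

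Let $a>3$ and $G_a=\langle f,g_a\rangle$. Both generators increase the modulus on $\{|z|>1+a\}$. Also $g_a(x)\ge f(x)=x^2$ for $x\ge1$. Hence $\{|z|>1+a\}\cup(1,\infty)\subset F(G_a)$. On the branch of a hyperbola
$$\gamma=\{x+iy\mid y^2=3x^2+2ax,\ x\le-2a/3\},$$
the map $g_a$ is real, and
$$g_a(x+iy)=\frac{-2x(2x+a)^2}{1+a}\ge\frac{4a^3}{27(1+a)}>1,\qquad|f(x+iy)|\ge\frac{4a^2}9>1+a .$$
Thus $\gamma\cup\{\infty\}\subset F(G_a)$. This curve separates $1\in J(G_a)$ from the solution of $g_a(x)=1$ in $(-a,-2a/3)$, which also lies in $J(G_a)$. So $(f,g_a)\in\cD$, and $(f,g_3)\in\overline\cD$.

Suppose that $(f,g_3)$ satisfies the open set condition with $U$. The inverse branches of $f$ and $g_3$ fixing $1$ map a small disc $B(1,2\sigma)$ univalently into itself. Since $1\in J(f)\subset\overline U$, there is a disc $B\subset U\cap B(1,\sigma)$. The $\binom{2k}k$ compositions which use each branch $k$ times map $B$ to disjoint sets. By Koebe's theorem, each image has area at least $c(2/9)^{2k}$ and lies in $B(1,C(2/9)^k)$. This is impossible for large $k$.
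\end{proof}

For statement 2 we need the following known results. A Feigenbaum map is an infinitely renormalizable quadratic-like map of bounded type with a priori bounds. Its postcritical set is a minimal Cantor set containing the critical point.
\begin{itemize}
\item[(AL)] There is a Feigenbaum quadratic polynomial with stationary combinatorics and a Julia set of positive area (\cite[Theorem 1.1]{AL2}). Let $F$ be any Feigenbaum map with these two properties. Then its Poincar\'e series $\sum_nS_{F^n}(z,t)$, for $z$ outside the postcritical set, converges for some $t<2$ (\cite[Theorems C and D]{AL1}).
\item[(M)] Given a holomorphic family of rational maps with bifurcations, there is $d\geq2$ such that every $z^d+c$ with connected Julia set is hybrid equivalent to a polynomial-like restriction of an iterate of a member of the family (\cite{M}).
\end{itemize}

\begin{lem}\label{l:cubic}
There is a cubic polynomial $f$ such that $K(f)$ is connected, $0\in\inte K(f)$, $\area J(f)>0$, and $\sum_nS_{f^n}(z,t)<\infty$ for some $z\notin K(f)$ and some $t<2$.
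\end{lem}
\begin{proof}
Apply (M) to the family $z^3+az^2$. The critical point $0$ is fixed and the free critical point $\omega=-2a/3$ is simple for $a\neq0$. Choosing $z^d+c$ without finite superattracting cycles, we see that $d=2$. So some $f$ in the family has a quadratic-like restriction $F=f^k:W_1\to W$ which is hybrid equivalent to the polynomial in (AL). After shrinking it and moving it along its cycle, we may assume that its critical point is $\omega$.

Then $K(f)$ is connected and $0\in\inte K(f)$. Hybrid equivalence preserves the properties in (AL). So $J(f)\supset J(F)$ has positive area, and the Poincar\'e series of $F$ converges at some $t_0<2$. By Koebe's theorem, this series is bounded on compact subsets of $W\setminus P_0$, where $P_0$ is the postcritical set of $F$.

The Cantor sets $P_j=f^j(P_0)$, $j\in\mathbb Z/k\mathbb Z$, are minimal for $f^k$, so any two are equal or disjoint. They are disjoint, since otherwise $f^k$ would have more than one critical point in $P_0$, counted with multiplicity. Choose small disjoint open neighborhoods $N_j$ of $P_j$, with union $N$, such that $\overline{N_0}\subset W_1$ and $f(N_j)\cap N\subset N_{j+1}$. Let $N_*$ be a small forward invariant open disc about $0$. The set
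$$L=\{\Gamma_f\le1\}\setminus(N\cup N_*)$$
is compact and disjoint from the planar postcritical set $P=\{0\}\cup\bigcup_jP_j$ of $f$. Backward orbits of points of $L$ stay in $L\cup N$.

A {\em chain} from $z\in L$ is a sequence $z=y_0,y_1,\dots,y_n$ with $n\geq1$, $f(y_{i+1})=y_i$ and $y_1,\dots,y_{n-1}\in N$. Its weight is $|(f^n)'(y_n)|^{-1}$.

\noindent{\bf Claim.} The sum of the $t_0$-th powers of the weights of all chains from $z$ is bounded uniformly in $z\in L$.

A chain visits the sets $N_j$ in cyclic order. If it meets $N_0$, let $y_i$ and $y_l$ be its first and last points there. Then $i\le k$, $n-l\le k$, and $y_l$ is an iterated preimage of $y_i$ under $F$. The point $y_i$ lies in $\overline{N_0}\cap\bigcup_{j\le k}f^{-j}(L)$, a fixed compact subset of $W\setminus P_0$. The points $y_1,\dots,y_i$ and $y_{l+1},\dots,y_n$ stay a definite distance away from $0$ and $\omega$. Thus the initial and final parts contribute a bounded factor to the weight, and there are boundedly many choices for each. The middle parts are summed by the Poincar\'e series of $F$. Chains which miss $N_0$ have $n\le k$ and bounded weights. This proves the claim.

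For a bounded function $\varphi$ on $L$, let $\mathcal L_t\varphi(z)$ be the sum of $|(f^n)'(y_n)|^{-t}\varphi(y_n)$ over the chains from $z$ with $y_n\in L$. By the claim, all weights are at most some $M$, and in the operator norm for the supremum norm,
$$\|\mathcal L_t-\mathcal L_2\|\le C\sup_{0<x\le M}|x^{t-t_0}-x^{2-t_0}|\longrightarrow0\qquad(t\to2).$$
A small disc outside $K(f)$ has disjoint iterated preimages in a bounded set, so $\sum_nS_{f^n}(z,2)$ converges there. Since $\CC\setminus P$ is connected, Koebe's theorem shows that this series is bounded on $L$. Hence $\varphi=\sum_{j\ge0}\mathcal L_2^j1$ is bounded, and $\mathcal L_2\varphi=\varphi-1$.

For $t\in(t_0,2)$ close to $2$ we obtain $\mathcal L_t\varphi\le\varphi-1/2$, and so $\sum_{j\geq0}\mathcal L_t^j1\le2\varphi$. Every finite backward orbit of $z\in L$ consists of chains ending in $L$, followed by at most one further chain. Using the claim once more, we get $\sum_nS_{f^n}(z,t)\le C\varphi(z)$ on $L$. As $L\not\subset K(f)$, the lemma follows.
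\end{proof}

\begin{proof}[Proof of statement 2 in Theorem~\ref{t:ex}]
Let $h_1$ be the cubic polynomial of Lemma~\ref{l:cubic}, and let $h_2(z)=\epsilon z^2$ with $\epsilon>0$ small. Then $K(h_2)=\overline{B(0,1/\epsilon)}$ contains $K(h_1)$ in its interior, and $h_1^{-1}(K(h_2))\subset B(0,C\epsilon^{-1/3})$. Hence
$$h_2(h_1^{-1}(K(h_2)))\subset B(0,C^2\epsilon^{1/3})\subset\inte K(h_1).$$
So $(h_1,h_2)$ is strictly nested, and it lies in $\cD\cap\cB$ by (\ref{e:disc}). Lemma~\ref{l:cubic} gives $\delta_1<2$, so $\delta<2$ by Theorem~\ref{t:dim}. On the other hand, $J(G)\supset J(h_1)$ has positive area.
\end{proof}

\end{document}
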